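# Faster Aggregation Under an Additive Inequality: Sketches Whose Error Does Not Accumulate

Claude

*Autonomous unpublished manuscript*

## Abstract

Abo-Khamis, Im, Moseley, Pruhs and Samadian approximate the number of answers of an acyclic join that satisfy an additive inequality. For $m$ tables of $n$ rows and $d$ columns in total, their algorithm takes time $\tilde O(nm^7d^2/\varepsilon^2)$. We reduce this to $\tilde O(nm^2/\varepsilon^2)$ with randomization and $\tilde O(nm^3/\varepsilon^2)$ without. We also obtain deterministic time $\tilde O(nm^2/\varepsilon)$ for path joins and $\tilde O(nm^{3/2}/\varepsilon)$ for cross products. Our bounds hide factors polynomial in the bit length of the input numbers.

The last result is a deterministic $\tilde O(m^{3/2}/\varepsilon)$ approximation scheme for #Knapsack with $m$ items. For numbers of polylogarithmic bit length, this improves the $\tilde O(m^{2.4}/\varepsilon^{1.4})$ bound of Jin, Park and Saha and answers their open question.

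## 1. Problem and results

We are given $m$ tables, each with at most $n$ rows, and a join tree for their acyclic join. Each row $r$ has an integer *cost* $c(r)\in[-U,U]$ and an integer *weight* $w(r)\in[1,U]$. For a join answer $x=(r_1,\dots,r_m)$, put $c(x)=\sum_i c(r_i)$ and $w(x)=\prod_i w(r_i)$. We want to approximate

$$Q(L)=\sum_{x:\ c(x)\le L}w(x)$$

with relative error $\varepsilon\le 1/2$.

Unit weights give the Inequality Row Counting problem of [1]. General weights give the SumProd queries of [1] over the nonnegative $(+,\times)$ semiring: assign each column to one table, delete rows of weight zero, and scale to integers.

Let $N=\lceil 2nmU/\varepsilon\rceil$. In our bounds, $\tilde O$ hides powers of $\log N$. We omit the $\tilde O(nmd)$ time for reading the tables and grouping rows by join key.

### Previous results

* **Acyclic joins.** The row counting algorithm of [1] takes time $O(\varepsilon^{-2}m^7d^2n\log^5n)$. Tziavelis et al. [2] adapt it to quantile queries, treating $m$ as constant. The analysis in [1] has slack: using error about $\varepsilon/m$ per step and accounting for subtree sizes gives $\tilde O(nm^4/\varepsilon^2)$. We improve on that bound too.
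* **Paths.** Improving on [3], Rizzi and Tomescu [4] approximately count paths of bounded cost in a DAG $(V,E)$ in time $\tilde O(|E||V|^2/\varepsilon)$. On the layered DAG of a path join, their method takes $\tilde O(nm^3/\varepsilon)$.
* **#Knapsack.** This is the case of a cross product with $n=2$ and unit weights. The deterministic bound went from $\tilde O(m^3/\varepsilon)$ [5] to $\tilde O(m^{2.5}/\varepsilon^{1.5})$ [6], and recently to $\tilde O(m^{2.4}/\varepsilon^{1.4})$ [7]. Jin, Park and Saha [7, §1.2] ask whether a deterministic scheme can be near-quadratic or subquadratic, and ultimately match the $m^{1.5}$ dependence of the randomized algorithm of Feng and Jin [8]. With randomization, almost linear time is now known [9].

### New results

**Theorem 1.** $Q(L)$ can be approximated with relative error $\varepsilon$:

* **(a)** for every acyclic join, with probability at least $1-1/N$, in time $\tilde O(nm^2/\varepsilon^2)$;
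* **(b)** for every acyclic join, deterministically, in time $\tilde O(\ell nm^2/\varepsilon^2)$, where $\ell\le m$ is the number of leaves of the join tree;
* **(c)** if the join tree is a path, deterministically, in time $\tilde O(nm^2/\varepsilon)$;
* **(d)** for cross products, deterministically, in time $\tilde O(nm^{3/2}/\varepsilon)$.

In (a)–(c), one run handles all $L$ simultaneously. It also approximates the contribution of each row of the root table.

**Consequences.**

1. #Knapsack has a deterministic $\tilde O(m^{3/2}/\varepsilon)$ approximation scheme.
2. Paths of bounded cost in a DAG can be approximately counted in deterministic time $\tilde O(|E||V|/\varepsilon)$; see Section 5.
3. The SumSum theorem of [1] reduces to $m$ runs of row counting, one for each choice of root. These runs now take $\tilde O(nm^3/\varepsilon^2)$ randomized or $\tilde O(nm^4/\varepsilon^2)$ deterministic time, instead of $\tilde O(nm^8d^2/\varepsilon^2)$.

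Section 7 shows that a polynomial improvement on $nm^2$ in (a) or (c) would yield a truly subcubic algorithm for negative triangle detection.

**Scope.** Our bounds count bit operations and are polynomial in $\log U$. The earlier deterministic bounds assume unit-cost arithmetic on costs. Our improvements therefore hold for polylogarithmic bit length, and up to $m^c$ bits for a small constant $c>0$, but not for arbitrarily long numbers. We do not treat the other semirings allowed in [1], such as $(\min,+)$.

### The idea

The sketch of [1] loses a factor $1+\delta$ at every step, so $m$ steps require $\delta\approx\varepsilon/m$. We give each atom of the sketch a *label*, the scale at which its position is uncertain. A label is raised only where all nearby mass is a $\delta$-fraction of the cumulative mass. The uncertainty at each scale is then a maximum over the steps, rather than a sum. Moment matching keeps the sketch small and introduces only inverse-polynomial error.

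The dyadic partition follows the q-digest and its relative-error variant [10, 11]. Moment matching by Carathéodory's theorem is classical; see [12], and [13] for an unbiased version. The exponential tilt in Section 6 follows Jin, Park and Saha, as presented in [9]. What is new is the labelled invariant, which survives shifts, sums, convolutions and repeated compression.

## 2. Preliminaries

Subtract each table's minimum cost from its costs and adjust $L$. All partial sums of costs now lie in $[0,N]$.

Put $J=\lceil\log_2N\rceil$ and $q=CJ$, where $C$ is a large integer constant. *Polynomial* means at most $(qN)^{O(1)}$, and *negligible* means at most $(qN)^{O(1)}2^{-q}$. The implied constants never depend on $C$. Choosing $C$ last therefore makes each negligible quantity smaller than any inverse polynomial that we need.

A *measure* $\sigma$ is a finite list of atoms with positive weights at integer positions in $[0,N]$. Write $|\sigma|$ for its number of atoms, $\|\sigma\|$ for its total weight, and $F_\sigma(t)$ for its weight at positions $\le t$. Thresholds $t$ are integers. For a function $\Phi$, put $(\Phi*\rho)(t)=\sum_y\rho(y)\Phi(t-y)$.

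### A smooth step

Let $\phi$ be the distribution function of the average of $q$ independent uniform variables on $[0,1]$:

$$\phi(x)=\frac1{q!}\sum_{k=0}^q(-1)^k\binom qk(qx-k)_+^q .$$

It equals $0$ for $x\le0$ and $1$ for $x\ge1$. We need two properties.

* **(K1)** $\phi(x)\ge x^q$ on $[0,1]$. Indeed, all $q$ variables are at most $x$ with probability $x^q$.
* **(K2)** On any interval of length $\omega$, $\phi$ is within $(6\omega)^q$ of a polynomial of degree $<q$. Indeed, $\phi^{(q-1)}$ is $(2q)^q$-Lipschitz, so the Taylor remainder is at most $(2q\omega)^q/q!\le(2e\omega)^q$.

The algorithms never evaluate $\phi$.

### Moment matching

Call $\sigma'$ a *reduction* of $\sigma$ if its support is contained in that of $\sigma$ and, for a negligible $\zeta$,

$$\int P\,d\sigma'=(1\pm\zeta)\int P\,d\sigma$$

for every polynomial $P$ of degree $<q$ that is nonnegative on the support of $\sigma$. In *randomized mode*, this must hold for every outcome, and we also require $\mathbb E\,\sigma'(a)=(1\pm\zeta)\sigma(a)$ for every position $a$.

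Reductions can be shifted, scaled and added. A reduction of a reduction, made with fresh randomness, is a reduction.

Suppose $f\ge0$ is within $\beta$ of a polynomial $P$ of degree $<q$ on the support of $\sigma$. There we have $f\le P+\beta\le f+2\beta$. Applying the definition to $P+\beta$ and to $1$ gives

$$\Big|\int f\,d\sigma'-\int f\,d\sigma\Big|\le\zeta\int f\,d\sigma+4\beta\|\sigma\|. \tag{1}$$

**Lemma 2.** If $|\sigma|$ is polynomial, a reduction with at most $q$ atoms can be computed in time $\tilde O(|\sigma|)$, in either mode.

*Proof.* Merge atoms at equal positions. While more than $q$ remain, take $q+1$ of them, with positions $a_0,\dots,a_q$ and weight vector $w$. Put $z_i=\prod_{k\ne i}(a_i-a_k)^{-1}$. The divided-difference identity gives $\sum_i z_iP(a_i)=0$ whenever $\deg P<q$. In particular, $z$ has entries of both signs.

Let $u,v>0$ be maximal with $w+uz\ge0$ and $w-vz\ge0$. Either vector preserves the moments and has a zero entry. In deterministic mode, take the first. In randomized mode, take the first with probability $v/(u+v)$ and otherwise the second; the expectation is $w$. Round the new weights with relative error at most $2^{-q}$. There are at most $|\sigma|$ steps, so the total rounding error is negligible. ∎

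**Precision.** Weights are floating-point numbers with $O(q)$-bit mantissas. The $z_i$ are rationals of polylogarithmic length, so each step above takes polylogarithmic time. A step decreases the smallest positive weight by at most a factor $2^{\operatorname{polylog}N}$, so exponents stay polynomially bounded in our algorithms.

Other roundings multiply each weight by $1\pm\zeta$ with $\zeta$ negligible. All the sketch functions below are nonnegative combinations of weights, so these roundings are absorbed in the negligible error terms. Simulating each coin to within $2^{-q}$ changes the distribution of a run by negligible total variation.

## 3. The sketch

### Labelled measures

In a *labelled measure* $\nu$, each atom has a position $a$, a weight $w$ and a label $j\in\{0,\dots,J\}$. Put $h_0=0$ and $f_0^\pm(x)=\mathbf 1[x\ge0]$. For $j\ge1$, put

$$h_j=16\cdot2^j,\qquad f_j^+(x)=\phi(1+x/h_j),\qquad f_j^-(x)=\phi(x/h_j).$$

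Then $f_j^-\le\mathbf 1[x\ge0]\le f_j^+$, and the two functions differ only when $|x|<h_j$. Raising $j$ can only increase $f_j^+$ and decrease $f_j^-$. Define

$$F_\nu^\pm(t)=\sum_{\text{atoms}}w\,f_j^\pm(t-a),\qquad G_{\nu,k}(t)=\sum_{\text{atoms of label }k}w\,(f_k^+-f_k^-)(t-a).$$

Thus

$$F_\nu^-\le F_\nu\le F_\nu^+=F_\nu^-+\sum_{k=1}^JG_{\nu,k}. \tag{2}$$

The *key* of an atom is $a-h_j$. An atom contributes nothing to any of these functions at thresholds below its key.

### Compression

Fix an inverse-polynomial $\delta\le1/16$. A *guide* for $\nu$ is a nondecreasing function $A\ge0$ satisfying:

* **(G1)** $F_\nu(t')-F_\nu(t)\le(1+\delta)A(t')-A(t)$ for all $t<t'$;
* **(G2)** $F_\nu^+\le KA$ for a polynomial $K$.

Condition (G1) holds whenever $A\le F_\nu+D\le(1+\delta)A$ for some nondecreasing function $D$. A guide remains a guide when atoms are deleted.

A dyadic interval $[\alpha,\alpha+2^i)$ has *level* $i$. It is *flat* if

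$$A(\alpha+48\cdot2^i)\le(1+\delta)\,A(\alpha-48\cdot2^i).$$

To **compress** $\nu$ with guide $A$:

1. Start with the 18 level-$J$ intervals covering $[-16\cdot2^J,2\cdot2^J)$. Bisect until each interval is flat or has level $0$. Call the resulting intervals *cells*.
2. Group the atoms by their label and by the cell containing their key.
3. Give a group with label $j$ and cell level $i$ the new label $\max(i,j)$.
4. Replace each group by a reduction with at most $q$ atoms.

The result has at most $(J+1)q$ atoms for each cell containing a key.

**Lemma 3 (size).** If $t_1\le t_2$ and $A(t_1)>0$, the number of cells meeting $[t_1,t_2]$ is

$$O\big(J+J\delta^{-1}\ln(A(t_2)/A(t_1))\big).$$

If the positive values of $A$ are within a factor $2^{O(B)}$ of each other, where $B\ge1$, there are $O(JB/\delta)$ cells in total.

*Proof.* Every cell is an initial interval or a half of a non-flat interval. Fix a level $i$. For all but $O(1)$ of the level-$i$ intervals meeting $[t_1,t_2]$, the neighbourhood $[\alpha-48\cdot2^i,\alpha+48\cdot2^i]$ lies inside $[t_1,t_2]$. These neighbourhoods have bounded overlap, and $\ln A$ grows by more than $\ln(1+\delta)$ across each non-flat one. Summing over levels proves the first claim.

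For the second claim, intervals on whose neighbourhood $A$ vanishes are flat. Only $O(1)$ neighbourhoods per level contain both zero and positive values of $A$. The same growth argument counts the remaining non-flat intervals. ∎

**Lemma 4 (error).** Let $\nu'$ be the result of compression. For a negligible $\xi$, at every threshold:

1. $F_{\nu'}^+\ge F_\nu^+-\xi A$ and $F_{\nu'}^-\le F_\nu^-+\xi A$;
2. $G_{\nu',k}\le\max\{G_{\nu,k},\,3\delta A\}+\xi A$ for every $k$;
3. in randomized mode, $|\mathbb EF_{\nu'}-F_\nu|\le\xi A$.

*Proof.* Fix a threshold $t$.

*Relabelling.* Step 3 can only increase $F^+$ and decrease $F^-$. It increases $G_{\nu,k}(t)$ only if some atom newly receives label $k$ and has position $a$ with $|t-a|<h_k$. That atom has its key in a flat cell $[\alpha,\alpha+2^k)$, and its old label is below $k$. Hence $\alpha\le a<\alpha+9\cdot2^k$.

It follows that $t$, and every atom within distance $h_k$ of $t$, lies in $(\alpha-48\cdot2^k,\alpha+48\cdot2^k)$. By (G1) and flatness, the total weight of *all* these atoms is at most

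$$\big((1+\delta)^2-1\big)A(\alpha-48\cdot2^k)\le3\delta A(t).$$

So statements 1 and 2 hold after step 3 with $\xi=0$.

*Reducing.* Consider a group $\sigma$ with cell $[\alpha,\alpha+2^i)$, old label $j$ and new label $k=\max(i,j)$. Let $f(a)=f_k^\pm(t-a)$, for either sign. There are polynomially many groups. It therefore suffices to show that step 4 changes $\int f\,d\sigma$ by a negligible multiple of $A(t)$.

If $i=0$, all atoms of the group have the same position. Then (1) applies with $\beta=0$, and $\int f\,d\sigma\le F_\nu^+(t)\le KA(t)$.

Let $i\ge1$, so the cell is flat. We may assume $t\ge\alpha-16\cdot2^i$, since otherwise $f$ vanishes on the group. The positions lie in an interval of length $2^i$. By (K2), inequality (1) applies with

$$\beta=(6\cdot2^i/h_k)^q\le2^{-q}\,2^{-(k-i)q}.$$

Put $t^*=\alpha+17\cdot2^i$. Every atom of the group satisfies $f_j^+(t^*-a)\ge2^{-(k-i)q}$:

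* If $j<i$, then $a<t^*$ and both sides equal $1$.
* If $j\ge i$, then $t^*$ exceeds the key by at least $16\cdot2^i$. The left side is thus at least $\phi(2^{i-j})$, and (K1) applies.

By (G2) and flatness,

$$2^{-(k-i)q}\|\sigma\|\le F_\nu^+(t^*)\le KA(t^*)\le2KA(t). \tag{3}$$

Thus $\beta\|\sigma\|\le2^{1-q}KA(t)$. Also $\int f\,d\sigma\le2KA(t)$, by (G2) if $k=j$ and by (3) if $k=i$. Both terms in (1) are negligible multiples of $A(t)$, as required.

Statement 3 follows from the definition of a reduction and $F_\nu\le KA$. ∎

### The invariant

Let $M$ and $\overline M$ be nonnegative functions. Call $\nu$ *$\theta$-accurate for $(M,\overline M)$* if

$$F_\nu^+\ge M-\theta\overline M,\qquad F_\nu^-\le M+\theta\overline M,\qquad G_{\nu,k}\le(6\delta+\theta)\overline M\quad\text{for all }k.$$

This invariant has three properties.

* **(I1)** If $\theta\le\delta$, then $F_\nu$ and $F_\nu^\pm$ are within $8J\delta\,\overline M$ of $M$. This follows from (2).
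* **(I2)** Adding two $\theta$-accurate triples $(\nu,M,\overline M)$ gives a $\theta$-accurate triple. So does convolving a triple with a measure $\rho$, where copies of an atom keep its label. This holds because the inequalities are linear and invariant under shifts.
* **(I3)** Compressing with a guide $A\le2\overline M$ increases $\theta$ by at most $2\xi$. This is Lemma 4.

In particular, repeated compression never increases the term $6\delta$.

## 4. Linear circuits

A *linear circuit* is a polynomially long sequence of nonzero measures $\mu_1,\mu_2,\dots$, called gates. Each gate is one of the following:

* the unit atom at $0$;
* the sum of two earlier gates;
* the convolution of an earlier gate with an explicitly given measure $\rho$.

The *span* of a nonzero measure is $\operatorname{sp}(\rho)=1+\log_2(\|\rho\|/\rho_0)$, where $\rho_0$ is the weight at its leftmost position.

**Proposition 5.** Suppose every gate has span at most $B$, and let $\eta\le1/2$ be inverse-polynomial. For every gate $g$ we can compute a measure $\nu_g$ with $\tilde O(B/\eta)$ atoms such that

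$$|F_{\nu_g}-F_{\mu_g}|\le\eta F_{\mu_g}.$$

In randomized mode, this holds for every outcome, and $|\mathbb EF_{\nu_g}-F_{\mu_g}|$ is at most a negligible multiple of $F_{\mu_g}$.

A sum, or a convolution with one atom, takes time $\tilde O(B/\eta)$. A general convolution takes time $\tilde O(|\rho|+B\operatorname{sp}(\rho)/\eta^2)$.

*Proof.* Put $\delta=\eta/(8J)$. We maintain that $\nu_g$ is $\theta_g$-accurate for $(M,M)$, where $M=F_{\mu_g}$ and $\theta_g$ is $g$ times a fixed negligible quantity. In particular, $\theta_g\le\delta$. The unit atom gets label $0$ and is exact.

At any other gate, let $\nu$ be the result of applying the gate's operation to the stored sketches. By (I2) and (I1), $F_\nu$ and $F_\nu^+$ lie between $M/2$ and $3M/2$. Choose a nondecreasing $A$ with

$$A\le F_\nu\le(1+\delta)A. \tag{4}$$

Then $F_\nu^+\le4A$ and $M/3\le A\le2M$, so $A$ is a guide with $K=4$. Let $\nu_g$ be the compression of $\nu$.

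Property (I3) continues the induction, and (I1) gives the error bound. Lemma 3 gives the size bound. The expectation bound follows by induction from Lemma 4(3) and linearity.

For a sum or a one-atom convolution, we list $\nu$ and obtain $A$ from its prefix sums. This takes time $\tilde O(B/\eta)$.

It remains to compress $\nu=\nu_{g'}*\rho$ without listing it. Put $b=\operatorname{sp}(\rho)$. Let $y_0$ be the leftmost position of $\rho$, with weight $\rho_0$.

*Computing the guide.* Round the positive values of $F_\rho$ down to numbers $\rho_0(1+\delta/2)^k$. The result is the distribution function of a measure $\bar\rho$ with $O(b/\delta)$ atoms. Then $A=F_{\nu_{g'}*\bar\rho}$ satisfies (4), with slack for rounding. Listing and sorting its atoms takes time $\tilde O(Bb/\eta^2)$.

*Pruning.* An atom of $\nu_{g'}$ with weight $w$ and key $p$ has copies in $\nu$ with keys $p+y$, for $y$ in the support of $\rho$. Discard a copy if

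$$A(p+y)>2^qw\|\rho\|.$$

A discarded copy matters only at thresholds $t\ge p+y$, where its weight is at most $2^{-q}A(t)$. There are polynomially many copies. Pruning therefore adds only a negligible amount to $\theta_g$ and to the relative bias.

The surviving copies of this atom have keys in an interval $[p+y_0,t_2]$ with $A(t_2)\le2^qw\|\rho\|$. On the other hand, (K1) gives, before pruning,

$$4A(p+y_0+1)\ge F_\nu^+(p+y_0+1)\ge w\rho_0h_J^{-q}.$$

The logarithm of the ratio of these two values of $A$ is at most $O(b+qJ)$. By Lemma 3, the surviving keys meet $\tilde O(b/\eta)$ consecutive cells, which we locate by binary search.

*Reducing the groups.* Build a balanced binary tree on the sorted atoms of $\rho$. At each node, store a reduction of the atoms below it, with at most $q$ atoms. This takes time $\tilde O(|\rho|)$. The guide, the cells and the pruning do not depend on these reductions.

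The surviving copies of one atom in one cell form a shifted, scaled range of $\rho$. Such a range is the disjoint union of $O(\log(2|\rho|))$ tree nodes. Substituting the stored reductions gives a reduction of every group, with $\tilde O(Bb/\eta^2)$ atoms in total. One more application of Lemma 2 to each group completes the compression. ∎

## 5. Acyclic joins: proof of Theorem 1(a)–(c)

Root the join tree, and use the usual semijoin passes to remove rows that occur in no answer. For a row $r$ at node $v$, let $\mu_r$ be the weighted cost distribution of the answers of the subtree of $v$ that use $r$. For a value $\tau$ of the columns shared by $v$ and its parent, let $\mu_{v,\tau}$ be the sum of the $\mu_r$ over the rows with that value.

Then $\mu_r$ is the convolution of an atom of weight $w(r)$ at $c(r)$ with the matching measure $\mu_{u,\tau}$ of each child $u$. The sum of the $\mu_r$ at the root has distribution function $Q$.

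In a subtree of $k$ tables, all these measures have integer weights and total weight at most $N^k$. The same holds for the partial sums and partial convolutions. Their spans are therefore $\tilde O(k)$.

### Paths

Root the path at an end. The recurrences form a linear circuit with $O(nm)$ sums and one-atom convolutions, and $B=\tilde O(m)$. Proposition 5 with $\eta=\varepsilon$ proves (c).

Likewise, the path-counting recurrence of a DAG has $O(|E|)$ such gates, each of span $\tilde O(|V|)$. Taking $N=\lceil2|E||V|U/\varepsilon\rceil$ for arc costs in $[0,U]$ gives the bound $\tilde O(|E||V|/\varepsilon)$.

### Trees

Decompose the tree into heavy paths, by linking each non-leaf node to a child with a largest subtree. There are at most $\ell$ paths. Let $m_P$ be the size of the subtree at the top of path $P$. Every node lies in at most $1+\log_2m$ of these subtrees, so

$$S:=\sum_Pm_P\le m(1+\log_2m).$$

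Process the paths bottom-up. When processing $P$, treat the outputs of the paths hanging from it as explicitly given measures. The recurrences on $P$ then form a linear circuit. Evaluate it by Proposition 5 with an accuracy $\eta_P\le1/2$ chosen below. Output the sketches at its top node, with their labels erased.

**Time.** Each lower path changes distribution functions by a factor between $1/2$ and $3/2$. The gates on $P$ therefore still have span $\tilde O(m_P)$. The outputs of a hanging path $P'$ have span $\tilde O(m_{P'})$ and size $\tilde O(m_{P'}/\eta_{P'})$.

The circuit has $O(n|P|)$ sums and one-atom convolutions, and at most $n$ general convolutions for each hanging path. Since $|P|+\sum_{P'}m_{P'}=m_P$, the total time over all paths is

$$\tilde O\Big(n\sum_P m_P^2/\eta_P^2\Big). \tag{5}$$

**Error.** Fix $L$. Let $Q_s$ be the value at $L$ obtained by using the outputs of the first $s$ paths and evaluating all remaining recurrences exactly. Then $Q_0=Q(L)$, and the last $Q_s$ is our estimate.

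Let $P$ be the $s$-th path, with top node $v$ and outputs $\nu_{v,\tau}$. Every answer uses exactly one row at $v$. Hence

$$Q_s=\sum_{\tau,y}\gamma_{\tau,y}\,F_{\nu_{v,\tau}}(L-y),$$

where the coefficients $\gamma_{\tau,y}\ge0$ are determined by the input and the earlier paths. The value $Q_{s-1}$ is the same expression with the exact gate values of the circuit of $P$.

If $Q(L)=0$, all $Q_s$ are zero. Otherwise, Proposition 5 gives

$$Q_s=(1+\Delta_s)Q_{s-1},\qquad|\Delta_s|\le\eta_P.$$

In randomized mode, the expectation of $\Delta_s$ given the earlier paths is negligible in absolute value.

**Proof of (b).** Take $\eta_P=\varepsilon m_P/(2S)$. Then $\sum_P\eta_P=\varepsilon/2$, so the relative error is at most $\varepsilon$. Bound (5) becomes $\tilde O(\ell nm^2/\varepsilon^2)$.

**Proof of (a).** Use randomized mode with $\eta_P=\varepsilon\sqrt{m_P/(qS)}$. Bound (5) becomes $\tilde O(nm^2/\varepsilon^2)$, and $\sum_P\eta_P^2=\varepsilon^2/q$.

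By Azuma's inequality, $\sum_s\Delta_s$ is within $\varepsilon/4$ of the sum of the conditional expectations, except with probability at most $2e^{-q/128}$. Since $|\ln(1+\Delta_s)-\Delta_s|\le\Delta_s^2$, we then have $|\sum_s\ln(1+\Delta_s)|\le\varepsilon/2$. This implies relative error at most $\varepsilon$.

The same argument applies to $F_{\mu_r}(L)$ for each root row $r$. A union bound over these rows and all $L\in[0,N]$ gives failure probability at most $1/N$ for large $C$. ∎

## 6. Cross products: proof of Theorem 1(d)

We show that, for a single threshold, only a window across which the guide grows by a factor $\exp(\tilde O(\sqrt m))$ needs to be stored.

Let $\rho_i$ be the weighted cost distribution of table $i$. Then $\rho_i(0)\ge1$ and $\|\rho_i\|\le N$. The cases $L\le0$ are immediate, so assume $1\le L\le N$. For $\lambda\ge0$, put

$$z_i(\lambda)=\int e^{-\lambda a}\,d\rho_i(a),\qquad Z_i=z_1\cdots z_i,\qquad\Psi(\lambda)=e^{\lambda L}Z_m(\lambda).$$

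The *tilted law* chooses a row from each table independently. It picks row $r$ of table $i$ with probability $w(r)e^{-\lambda c(r)}/z_i(\lambda)$.

### Choosing the tilt

The next lemma adapts the balanced-tilt argument for #Knapsack in [9, §2].

**Lemma 6.** $\min_{\lambda\ge0}\Psi(\lambda)\le4mN\,Q(L)$.

*Proof.* If $\Pr[c(x)\le L]\ge1/2$ at $\lambda=0$, then $\Psi(0)\le2Q(L)$. Otherwise, choose $\lambda$ for which this probability is $1/2$. It exists because the probability is continuous and tends to $1$ as $\lambda\to\infty$.

Draw two independent answers, and turn the first into the second one coordinate at a time. With probability $1/4$, the first has cost at most $L$ and the second does not. So for some $i$, the answers $x,x'$ before and after step $i$ satisfy $c(x)\le L<c(x')$ with probability at least $1/(4m)$.

Since $z_i\ge1$, a particular such pair has probability at most

$$\frac{w(x')e^{-\lambda L}}{Z_m(\lambda)}\,w(x_i)=\frac{w(x)\,w(x_i')}{\Psi(\lambda)}.$$

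Summing over $x$ with $c(x)\le L$ and over all rows $x_i'$ gives $1/(4m)\le NQ(L)/\Psi(\lambda)$. ∎

The function $\ln\Psi$ is convex and $N$-Lipschitz. It has a minimizer in $[0,m\ln N]$, since $\ln\Psi(\lambda)\ge\lambda$ and $\ln\Psi(0)\le m\ln N$. In time $\tilde O(nm)$, bisection on its derivative finds $\lambda\ge1/N$ with $\Psi(\lambda)\le10\min\Psi$. Fix this $\lambda$, and put

$$\kappa=\frac1{40mN},\qquad R_i(t)=Z_i(\lambda)e^{\lambda t},\qquad M_i=F_{\rho_1*\cdots*\rho_i},\qquad\overline M_i=M_i+\kappa R_i.$$

Then $\overline M_i=\overline M_{i-1}*\rho_i$, and Lemma 6 gives $\overline M_m(L)\le2Q(L)$.

### The window

Put $\Lambda=2+\ln N$, $s=1/(2\Lambda\sqrt m)$ and $\bar a_i=-(\ln Z_i)'(\lambda)$. Under any tilt $\lambda'>0$, the cost $a$ chosen from one table satisfies

$$\mathbb E(\lambda'a)^2\le\Lambda^2+N\Lambda^2e^{-\Lambda}\le2\Lambda^2.$$

Here we split at $\lambda'a=\Lambda$ and used that $x^2e^{-x}$ decreases for $x\ge2$. Since $(\ln Z_i)''$ is a sum of variances, $(\ln Z_i)''(\lambda')\le2m\Lambda^2/\lambda'^2$. As $s\le1/2$, Taylor's theorem gives

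$$\ln Z_i((1\pm s)\lambda)\le\ln Z_i(\lambda)\mp s\lambda\bar a_i+1. \tag{6}$$

### The algorithm

Let $\delta=\varepsilon/(16J)$, and let $\nu_0$ be the unit atom at $0$ with label $0$. For $i=1,\dots,m$:

1. List $\nu_{i-1}*\rho_i$.
2. Discard the atoms with $\lambda|a-\bar a_i|>q/s$, and call the result $\nu$. An additive error of $1$ in this test is harmless.
3. Obtain $\nu_i$ by compressing $\nu$ with a nondecreasing $A$ satisfying $A\le F_\nu+\kappa R_i\le(1+\delta)A$.

Return $F_{\nu_m}(L)$.

### Correctness

We prove three statements by induction, with $\theta_i$ equal to $i$ times a fixed negligible quantity.

* **(H1)** $\int e^{-\lambda'a}\,d\nu_i\le(1+\theta_i)Z_i(\lambda')$ for $\lambda'\in\{\lambda,(1\pm s)\lambda\}$.
* **(H2)** Every label $k$ in $\nu_i$ satisfies $e^{\lambda h_k}\le1+1/\kappa$.
* **(H3)** $\nu_i$ is $\theta_i$-accurate for $(M_i,\overline M_i)$.

They hold for $i=0$. Step 1 carries them from index $i-1$ to index $i$ without additional error. In particular, (H2) shows that any sublist $\sigma$ of the atoms listed in step 1 satisfies

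$$F_\sigma^+(t)\le\sum_{\text{atoms of }\sigma}w\,e^{\lambda(t-a+h_j)}\le(1+1/\kappa)\,e^{\lambda t}\int e^{-\lambda a}\,d\sigma. \tag{7}$$

*Step 2.* By (H1), (6) and Markov's inequality, the discarded atoms contribute at most $4e^{1-q}Z_i(\lambda)$ to the integral of $e^{-\lambda a}$. By (7), discarding them changes $F^+$ by a negligible multiple of $R_i$, and hence of $\overline M_i$. The upper bounds in (H1) and (H3) are unaffected by deleting atoms.

*Step 3: $A$ is a guide.* Condition (G1) holds with $D=\kappa R_i$. Condition (G2) follows from (7), (H1) and $A\ge\kappa R_i/2$.

*Step 3 preserves (H3).* Property (I1) gives $F_\nu\le M_i+\overline M_i$, so $A\le2\overline M_i$. Now apply (I3).

*Step 3 preserves (H2).* By (H1), $F_\nu\le2R_i$. Take a flat cell $[\alpha,\alpha+2^k)$, and put $t_\pm=\alpha\pm48\cdot2^k$. Flatness and the choice of $A$ give

$$\kappa\big(R_i(t_+)-R_i(t_-)\big)\le3\delta\big(F_\nu(t_-)+\kappa R_i(t_-)\big)\le R_i(t_-).$$

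Therefore $e^{96\lambda2^k}\le1+1/\kappa$. Every new label is the level of a flat cell, so (H2) follows.

*Step 3 preserves (H1).* By the last bound, the positions in each group lie in an interval $[a_0,a_0+\omega]$ with $\lambda'\omega=O(\log N)$. For a level-$0$ cell, take $\omega=0$. On this interval, $e^{-\lambda'(a-a_0)}$ is at least $N^{-O(1)}$. For large $C$, it is within $(\lambda'\omega)^q/q!\le2^{-q}$ of its Taylor polynomial of degree $q-1$. By (1), its integral changes by a negligible relative amount.

This completes the induction. By (I1),

$$|F_{\nu_m}(L)-Q(L)|\le8J\delta\,\overline M_m(L)\le\varepsilon Q(L).$$

### Running time

After step 2, all keys lie in an interval of length $(2q/s+O(\log N))/\lambda$. Since $\kappa R_i/2\le A\le3R_i$, the function $\ln A$ grows by $\tilde O(\sqrt m)$ across it. Lemma 3 gives $|\nu_i|=\tilde O(\sqrt m/\varepsilon)$.

We find the cell of each key by descending through at most $J+1$ levels, so empty cells are never constructed. Each iteration takes time $\tilde O(n\sqrt m/\varepsilon)$, and there are $m$ iterations. This proves (d). ∎

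## 7. What beating $nm^2$ would require

In the negative triangle problem, we are given $s\times s$ integer matrices $X,Y,Z$ with entries in $[-D,D]$, where $1\le D\le s^{O(1)}$. We ask whether $X_{ab}+Y_{bc}+Z_{ca}<0$ for some $a,b,c$.

**Proposition 7.** Negative triangle reduces in time $\tilde O(s^2)$ to approximating $Q(-1)$ with $\varepsilon=1/2$, on a path join with $m=3s$, $n=O(s)$ and $U=s^{O(1)}$.

*Proof.* We build a layered DAG whose layers of arcs are the tables. There are three phases of $s$ layers, and a path must *fire* exactly once in each phase. Its state is an index in $[s]$ and a bit recording whether it has fired in the current phase. It starts with an arbitrary index $b$. Put $W=4s^4$.

* In phase 1, firing in layer $a$ costs $X_{ab}+4Da$. Each arc up to and including the firing arc has weight $W$.
* In phase 2, firing in layer $c$ costs $Y_{bc}$ and changes the index to $c$.
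* In phase 3, firing in layer $a'$ costs $Z_{ca'}-4Da'$. Each later arc has weight $W$.

All other costs are $0$ and all other weights are $1$. Each layer has $O(s)$ arcs.

Paths correspond to tuples $(a,b,c,a')$. Such a path has weight $W^{s+a-a'}$ and cost $X_{ab}+Y_{bc}+Z_{ca'}+4D(a-a')$. Negative cost forces $a\le a'$. Thus $Q(-1)\ge W^s$ if there is a negative triangle, and $Q(-1)\le s^4W^{s-1}=W^s/4$ otherwise. ∎

An $O((nm^2)^{1-\gamma})$ algorithm for constant $\varepsilon$ would therefore solve negative triangle in truly subcubic time. That problem is subcubic-equivalent to all-pairs shortest paths [14], for which a truly subcubic algorithm was found only recently [15]. Proposition 7 is thus not a lower bound. It shows that any polynomial improvement on $nm^2$ must itself provide such an algorithm.

## References

1. M. Abo-Khamis, S. Im, B. Moseley, K. Pruhs, A. Samadian. Approximate aggregate queries under additive inequalities. arXiv:2003.10588.
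2. N. Tziavelis, N. Carmeli, W. Gatterbauer, B. Kimelfeld, M. Riedewald. Efficient computation of quantiles over joins. PODS 2023.
3. M. Mihalák, R. Šrámek, P. Widmayer. Counting approximately-shortest paths in directed acyclic graphs. arXiv:1304.6707.
4. R. Rizzi, A. I. Tomescu. Combinatorial decomposition approaches for efficient counting and random generation FPTASes. arXiv:1307.2347.
5. P. Gopalan, A. Klivans, R. Meka, D. Štefankovič, S. Vempala, E. Vigoda. An FPTAS for #Knapsack and related counting problems. FOCS 2011.
6. P. Gawrychowski, L. Markin, O. Weimann. A faster FPTAS for #Knapsack. ICALP 2018.
7. C. Jin, J. Park, B. Saha. Faster deterministic approximation for counting knapsack. arXiv:2610.14595.
8. W. Feng, C. Jin. Approximately counting knapsack solutions in subquadratic time. SODA 2025.
9. L. Chen, B. Ma, Y. Mao, G. Zhang. Approximately counting knapsack solutions in almost linear time. arXiv:2611.41067.
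10. N. Shrivastava, C. Buragohain, D. Agrawal, S. Suri. Medians and beyond: new aggregation techniques for sensor networks. SenSys 2004.
11. G. Cormode, F. Korn, S. Muthukrishnan, D. Srivastava. Space- and time-efficient deterministic algorithms for biased quantiles over data streams. PODS 2006.
12. C. Litterer, T. Lyons. High order recombination and an application to cubature on Wiener space. Annals of Applied Probability, 2012.
13. J.-C. Deville, Y. Tillé. Efficient balanced sampling: the cube method. Biometrika, 2004.
14. V. Vassilevska Williams, R. Williams. Subcubic equivalences between path, matrix, and triangle problems. Journal of the ACM, 2018.
15. J. Alman, V. Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783.
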